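\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\medskip\noindent{\bf(#1)}\ }

\begin{document}
\title{Cell-like resolutions by Hilbert cube manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the cell-like images of compact ANRs, and in particular those of the Hilbert cube, by two intrinsic conditions. One is a singular form of local contractibility. The other bounds the homotopy dimension of each closed set inside each of its neighbourhoods. The resolving space can be taken to be a Hilbert cube manifold, and it is then unique. This extends theorems of West and Ferry to compacta which are neither ANRs nor of finite cohomological dimension. An example shows that the second condition cannot be replaced by its cohomological counterpart.

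\medskip\noindent
{\bf AMS Classification}\ 57N60, 57N20, 55M10, 55M15\\
{\bf Keywords}\ Cell-like resolution, Hilbert cube manifold, cohomological dimension
\end{abstract}

\section{Introduction}

A resolution of a compactum $X$ is a map onto $X$ which is defined on a better space and has trivial fibers. The strongest form of triviality in common use is to be cell-like: a nonempty compact subset of an ANR is cell-like if it contracts in each of its neighbourhoods. A weaker form is acyclicity in \v Cech cohomology. A map is called cell-like, acyclic or $UV^n$ if all its fibers are.

If ``better'' means ``of dimension at most $n$'', then cohomological dimension decides which compacta can be resolved.

\begin{theorem}[Edwards--Walsh \cite{walsh}, Levin \cite{levin}]\label{old}
A compactum $X$ is a cell-like image of a compactum of dimension $\leq n$ if and only if $\dim_{\z}X\leq n$. If $G$ is a subring of $\mathbb Q$ and $n\geq 2$, then $X$ is a $G$-acyclic image of such a compactum if and only if $\dim_G X\leq n$.
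\end{theorem}

In geometric topology ``better'' usually means a manifold or an ANR. In this direction two classes of compacta are known to be resolvable. We write $Q=[0,1]^\infty$.

\begin{theorem}[West \cite{west}]\label{west}
Every compact ANR is a cell-like image of a compact $Q$-manifold.
\end{theorem}

\begin{theorem}[Ferry \cite{ferry}]\label{ferry}
A compactum $X$ is a cell-like image of a compact polyhedron if and only if, for some $n$, $X$ is $LC^n$ and $\dim_{\z}X\leq n$.
\end{theorem}

These classes do not exhaust the cell-like images of compact ANRs. Keesling \cite{keesling} found a cell-like image of $Q$ which is not even movable, and its product with $Q$ lies in neither class. Our aim is to describe all the images. Consider the following conditions on a compactum $X$.

\begin{itemize}
\item[(A)] Every neighbourhood $U$ of a point contains a neighbourhood $V$ of that point such that each map from a CW-complex to $V$ is null-homotopic in $U$.
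\item[(B)] For every closed set $F$ and every open set $U\supset F$ there is an $n$ such that each map from a CW-complex to $F$ is homotopic in $U$ to a map which factors through a CW-complex of dimension $\leq n$.
\end{itemize}

Locally contractible compacta satisfy (A), and (A) implies that $X$ is $LC^\infty$, that is, $LC^n$ for all $n$. The number $n$ in (B) may depend on $F$ and $U$.

\begin{theorem}\label{main}
The following are equivalent for a compactum $X$:

{\rm(i)} $X$ is a cell-like image of a compact ANR;

{\rm(ii)} $X$ is a cell-like image of a compact $Q$-manifold;

{\rm(iii)} $X$ satisfies {\rm(A)} and {\rm(B)}.

\noindent
It is enough to require {\rm(B)} for the sets $F$ of diameter less than a fixed positive number. The theorem remains true if ``cell-like'' is replaced by ``$UV^n$ for all $n$'' and {\rm(A)} by ``$X$ is $LC^\infty$''.
\end{theorem}

\begin{theorem}\label{unique}
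Let $g:M\to X$ and $g':M'\to X$ be cell-like maps of compact $Q$-manifolds onto a compactum $X$. Then for every $\epsilon>0$ there is a homeomorphism $\phi:M\to M'$ such that $g'\phi$ is $\epsilon$-homotopic to $g$.
\end{theorem}

For polyhedral resolutions, uniqueness up to simple homotopy is due to Ferry \cite{ferry}. For closed finite-dimensional manifolds the analogue of Theorem \ref{unique} is false \cite{dfw}.

Theorem \ref{main} gives permanence properties which are not apparent from the definition of a cell-like image.

\begin{corollary}
Let $\mathcal C$ be the class of cell-like images of compact ANRs.

{\rm(i)} A closed neighbourhood retract of a member of $\mathcal C$ is in $\mathcal C$. In particular, both factors of a nonempty product in $\mathcal C$ are in $\mathcal C$.

{\rm(ii)} A compactum which is locally homeomorphic to members of $\mathcal C$ is in $\mathcal C$.

{\rm(iii)} A compactum is a cell-like image of $Q$ if and only if it is weakly contractible and satisfies {\rm(A)} and {\rm(B)}.
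\end{corollary}

\begin{proof}
(i) Let $r$ be the retraction. Apply (A) and (B) in the ambient space to $r^{-1}(U)$ and compose the homotopies with $r$.

(ii) Such a compactum satisfies (A), and it satisfies (B) for small sets $F$.

(iii) A cell-like map defined on a compact ANR is a weak homotopy equivalence, and a contractible compact $Q$-manifold is homeomorphic to $Q$; see Section 2.
\end{proof}

Theorems \ref{old} and \ref{ferry} suggest that (B) should be detected by cohomology. This is not so.

\begin{theorem}\label{example}
There is a contractible and locally contractible compactum $X$ which is not a cell-like image of a compact ANR, although for all closed sets $F\subset\operatorname{Int}F'$ in $X$ the restriction $\check H^j(F';\z)\to\check H^j(F;\z)$ is zero for all large $j$.
\end{theorem}

Nor can (A) be weakened to $LC^\infty$ in the cell-like case. Let $F\subset Q$ be Kahn's compactum \cite{kahn}, which is $UV^n$ for all $n$ but is not cell-like. Then $Q/F$ is $LC^\infty$ and satisfies (B). The quotient map is a weak homotopy equivalence over every open set, so (A) for $Q/F$ would make $F$ cell-like.

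The plan of the proof follows Ferry \cite{ferry}: we build finite approximations to $X$ and compare them by controlled simple homotopy theory. The deep input is Chapman's Theorem \ref{chapman} below. We also use Mather's mapping torus \cite{mather}, and Ferry's observation that reflecting its circle coordinate detects finiteness \cite{ferry0}. The new difficulty is that the dimensions of the approximations are unbounded, so no estimate may be obtained by induction over their skeleta. Propositions \ref{models} and \ref{compress} supply estimates which are independent of dimension. We do not obtain a description of the $G$-acyclic images of compact ANRs.

\section{Preliminaries}

We use the following standard facts. Let $g:M\to X$ be a map of a compact ANR onto a compactum which is $UV^n$ for all $n$. Then $X$ is $LC^\infty$, and $g^{-1}(U)\to U$ is a weak homotopy equivalence for every open $U$. Moreover, if a map of a compact polyhedron to $X$ is lifted to $M$ on a subpolyhedron, then the lift extends to a lift of the whole map up to an arbitrarily small homotopy \cite{kozlowski,lacher}.

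From $Q$-manifold theory \cite{lectures} we need these facts.
\begin{itemize}
\item The product of a compact ANR with $Q$ is a $Q$-manifold.
\item A compact $Q$-manifold is homeomorphic to $P\times Q$ for a compact polyhedron $P$, and to $Q$ if it is contractible.
\item A cell-like map between compact $Q$-manifolds is a uniform limit of homeomorphisms.
\item If two $Z$-embeddings of a compactum in a $Q$-manifold are joined by a homotopy limited by an open cover $\mathcal U$, then one is carried to the other by a homeomorphism which is $\mathcal U$-close to the identity.
\end{itemize}

The next theorem is the vanishing of controlled Whitehead torsion for $UV^1$ control maps. The number $\delta$ in it does not depend on the dimensions of $E$ and $E'$.

\begin{theorem}[Chapman \cite{chapman}]\label{chapman}
For every compact polyhedron $K$ and every $\epsilon>0$ there is a $\delta>0$ with the following property. Let $E$ and $E'$ be compact polyhedra and let $p:E\to K$ be a $UV^1$ map. Let $r:E'\to E$ have a homotopy inverse $j$ and homotopies $rj\simeq\id$, $jr\simeq\id$ whose tracks have images of diameter $<\delta$ under $p$ and $p\circ r$ respectively. Then $r\times\id_Q$ is homotopic to a homeomorphism $E'\times Q\to E\times Q$ by a homotopy whose tracks have diameter $<\epsilon$ in $K$.
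\end{theorem}

Fix a compactum $X$. A \emph{space over $X$} is a pair $(N,f)$ with $f:N\to X$. We regard $X$ and $N\times Q$ as spaces over $X$ in the obvious way. A homotopy with values in $N$ has \emph{size} $\leq\epsilon$ if $f$ takes each track to a set of diameter $\leq\epsilon$, and we then write $\simeq_\epsilon$.

Spaces $(N,f)$ and $(N',f')$ are \emph{$\epsilon$-equivalent} if there are maps $h:N\to N'$ and $k:N'\to N$ with
$$f'h\simeq_\epsilon f,\qquad fk\simeq_\epsilon f',\qquad kh\simeq_\epsilon\id,\qquad hk\simeq_\epsilon\id .$$
They are \emph{stably $\epsilon$-homeomorphic} if there is a homeomorphism $\phi:N\times Q\to N'\times Q$ with $f'\phi\simeq_\epsilon f$. We insist on homotopies in $X$ because close maps to $X$ need not be homotopic.

The symbol $O(\epsilon)$ stands for $c\epsilon$ with an absolute constant $c$. Both relations are symmetric, and composing relations of sizes $\epsilon$ and $\epsilon'$ gives one of size $O(\epsilon+\epsilon')$. Stably $\epsilon$-homeomorphic spaces are $O(\epsilon)$-equivalent. For every $\epsilon$, a compact ANR $N$ over $X$ is stably $\epsilon$-homeomorphic to a compact polyhedron over $X$. To see this, write $N\times Q=P\times Q=(P\times[0,1]^m)\times Q$ with $m$ large and contract the last factor.

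Call a space $(R,w)$ over $X$ \emph{admissible} if $w$ is onto and the following extension property holds. For every $\epsilon>0$ there is a $\gamma>0$ such that each map of $\s^0$ or $\s^1$ to $R$ whose image in $X$ has diameter $<\gamma$ extends to a map of the ball whose image in $X$ has diameter $<\epsilon$.

A \emph{$\delta$-model} of $R$ is a compact ANR over $X$ which is $\delta$-equivalent to $R$. Let $R$ be admissible. Then the image of a $\delta$-model is $\delta$-dense in $X$. Passing to $R$ and back, we see that for every $\epsilon$ there is a single $\gamma$ for which the extension property holds in all $\gamma$-models.

\begin{proposition}\label{models}
Let $R$ be an admissible space over a compactum $X$. For every $\epsilon>0$ there is a $\delta>0$ such that any two $\delta$-models of $R$ are stably $\epsilon$-homeomorphic.
\end{proposition}

\begin{proof}
It suffices to treat polyhedral models and to obtain $O(\epsilon)$ in place of $\epsilon$. We may assume that $X\subset\ell^2$ with the induced metric. Choose $0<\gamma<\epsilon$ so that every $\gamma$-model $(P,f)$ has the following property.

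\begin{itemize}
\item[$(*)$] Let $(P',P)$ be a relative CW-complex with finitely many cells, all of dimension $\leq2$. Let $q:P'\to\ell^2$ be $2\gamma$-close to $f$ on $P$, take values within $2\gamma$ of $X$, and send each closed cell of $(P',P)$ to a set of diameter $<\gamma$. Then there is a retraction $\rho':P'\to P$ with $f\rho'$ $\epsilon$-close to $q$.
\end{itemize}
Such a $\gamma$ exists. Indeed, send a new vertex $v$ to a point whose image under $f$ is within $3\gamma$ of $q(v)$, and then use the extension property on the $1$-cells and the $2$-cells.

Take a coordinate projection $\pi:\ell^2\to\R^n$ which moves the points of $X$ by less than $\gamma$. Let $K\subset\R^n$ be a compact polyhedral neighbourhood of $\pi(X)$ lying within $\gamma$ of $\pi(X)$. Let $\delta_1$ be given by Theorem \ref{chapman} for $K$ and $\gamma$. Take $\delta<\gamma$ so small that the quantities $O(\delta)$ below are less than $\delta_1$, and triangulate $K$ with mesh $<\delta$.

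Let $(P,f)$ and $(P_1,f_1)$ be polyhedral $\delta$-models. There is an $O(\delta)$-equivalence $P\to P_1$, which we may take piecewise linear. Let $W\supset P$ be its mapping cylinder and $c:W\to P_1$ the collapse. The usual formulas for a strong deformation retraction of $W$ onto $P$ involve the given maps and homotopies a bounded number of times. Hence this deformation ends at a retraction $r_0:W\to P$ with
$$fr_0\simeq_{O(\delta)}f_1c,$$
and its tracks have diameter $O(\delta)$ under $fr_0$.

The map $\pi f:P\to K$ need not be $UV^1$. We therefore embed $P$ as a retract in a polyhedron which has a $UV^1$ map to $K$. Let $q:P\to K$ be a simplicial approximation of $\pi f$. Go through the simplexes $\Delta$ of $K$ in order of increasing dimension. For each of them attach finitely many cells of dimension $\leq2$ to $q^{-1}(\Delta)$ so as to make it nonempty, connected and simply connected. Extend $q$ over these cells by coning to the barycenter of $\Delta$. This yields a polyhedron $P'\supset P$ and a piecewise linear map $q:P'\to K$, and $(*)$ yields a retraction $\rho':P'\to P$. Set
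$$E=\bigcup_{\Delta}q^{-1}(\Delta)\times\Delta\subset P'\times K,$$
and let $p:E\to K$ be the second projection. The fiber $p^{-1}(x)$ is the union of the polyhedra $q^{-1}(\Delta)$ with $x\in\Delta$. They are simply connected and form a family closed under intersections, so the fiber is simply connected by van Kampen's theorem. Thus $p$ is $UV^1$.

Identify $P$ with the graph of $q|P$ in $E$. Then $p|P=q$. The first projection followed by $\rho'$ is a retraction $\rho:E\to P$, and $f\rho$ is $2\epsilon$-close to $p$.

Let $E'=W\cup_PE$ and $r=r_0\cup\id:E'\to E$. The deformation of $W$ gives a strong deformation retraction of $E'$ onto $E$ whose tracks have diameter $O(\delta)$ under $p\circ r$. By Theorem \ref{chapman}, $r\times\id_Q$ is homotopic to a homeomorphism $\phi:E'\times Q\to E\times Q$ with tracks of diameter $<\gamma$ in $K$. On $E\times\{0\}$ this homotopy joins two $Z$-embeddings. After unknotting them we may assume that $\phi$ is the identity on $E\times\{0\}$, and that $p\circ\phi$ is $2\gamma$-close to $p\circ r$. Here and below we omit the projections along $Q$.

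We now return to $P$ by means of $\rho$. Attach $E'\times Q$ and $E\times Q$ to $P$ along $E\times\{0\}$, obtaining compact ANRs
$$Y'=(E'\times Q)\cup_\rho P,\qquad Y=(E\times Q)\cup_\rho P .$$
The map $\phi$ induces a homeomorphism $Y'\to Y$ which is the identity on $P$. Let $b:Y'\to P$ be this homeomorphism followed by the map induced by $\rho$. Let $a:Y'\to W$ be induced by $\id_W\cup\rho$. Every fiber of $a$ or $b$ is a copy of $Q$ or of
$$(\rho^{-1}(y)\times Q)/(\rho^{-1}(y)\times\{0\}),\qquad y\in P .$$
These spaces are contractible, so $a$ and $b$ are cell-like.

On $E'\times Q$ we have $b=\rho\phi$ and $r_0a=\rho r$. Hence $fb$ and $fr_0a$ are $6\epsilon$-close. Contracting $Q$ to $0$ and then deforming $W$ onto $P$ gives a deformation of $Y'$ which ends at $r_0a$, and whose tracks have diameter $O(\delta)$ under $fr_0a$. Compose this deformation with $b$. Since $b|P=\id$, we obtain
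$$fb\simeq_{O(\epsilon)}fr_0a\simeq_{O(\delta)}f_1ca .$$

Both $b:Y'\to P$ and $ca:Y'\to P_1$ are cell-like maps of compact ANRs. Approximate their products with $\id_Q$ by homeomorphisms. Sufficiently close maps to a compact ANR are joined by small homotopies, so $P$ and $P_1$ are stably $O(\epsilon)$-homeomorphic.
\end{proof}

For $V\subset X$ let $S(V)$ be the singular complex of $V$. It has one simplex for each singular simplex of $V$, glued along faces only. It is a subcomplex of $S=S(X)$. We regard $S$ as a space over $X$ by the evaluation map $w$. The map $w:S(V)\to V$ is a weak homotopy equivalence \cite{giever}. The following is a fiberwise form of the small simplex theorem.

\begin{proposition}\label{small}
For every $\delta>0$ there is a homotopy $H_t:S\to S$ such that $H_0=\id$, $wH_t=w$ for all $t$, and every point of $H_1(S)$ lies in a singular simplex of diameter $<\delta$.
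\end{proposition}

\begin{proof}
The second barycentric subdivision of $S$ is a simplicial complex. Subdivide it so that $w$ takes every simplex to a set of diameter $<\delta$ \cite{whitehead}, and order the vertices. Let $\tau$ be an $m$-simplex of the subdivision. Its interior lies in the open cell of a unique singular simplex $\sigma:\Delta^k\to X$, and $\tau$ is the image of a linear simplex $[v_0,\dots,v_m]\subset\Delta^k$.

Let $\sigma*\tau$ be the singular $(k+m+1)$-simplex obtained by composing $\sigma$ with the affine map whose vertices are those of $\Delta^k$ followed by $v_0,\dots,v_m$. If $y\in\tau$ has barycentric coordinates $\alpha$ in $\Delta^k$ and $\beta$ in $\tau$, let $H_t(y)$ be the point of $\sigma*\tau$ with coordinates $((1-t)\alpha,t\beta)$. These formulas agree on the faces of $\tau$ and have the required properties.
\end{proof}

\begin{proposition}\label{compress}
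Let $X$ be $LC^\infty$ and satisfy {\rm(B)} for all sufficiently small $F$. Then for every $\epsilon>0$ there is a homotopy $e_t:S\to S$ of size $\leq\epsilon$ such that $e_0=\id$ and $e_1(S)$ lies in a finite subcomplex.
\end{proposition}

\begin{proof}
Let $V$ and $U$ be small open sets with $\overline V\subset U$. We claim that $S(V)$ deforms in $S(U)$ into a finite subcomplex. Choose an open $V'$ with $\overline V\subset V'\subset\overline{V'}\subset U$. By (B), $w|S(V)$ factors up to homotopy in $V'$ through a simplicial complex of some finite dimension $n$. Since $X$ is $LC^n$, the $n$-skeleton of the nerve of a fine finite cover of $\overline{V'}$ can be realized in $U$, and every map of an $n$-dimensional complex to $V'$ factors through it up to homotopy in $U$ \cite{hu}. The claim follows because $S(U)\to U$ is a weak homotopy equivalence.

We may assume that $\epsilon$ is small. Take a partition of unity $\varphi_1,\dots,\varphi_m$ on $X$ whose supports $F_i$ have diameter $<\epsilon/3$. Choose $\eta>0$ with $(m+1)\eta<\epsilon/3$, and let $F_i^j$ be the open $j\eta$-neighbourhood of $F_i$. For nonempty $I\subset\{1,\dots,m\}$ set
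$$V_I=\bigcap_{i\in I}F_i^{m+1-|I|},\qquad U_I=\bigcap_{i\in I}F_i^{m+2-|I|}.$$
Then $\overline{V_I}\subset U_I$, $\operatorname{diam}U_I\leq\epsilon$, and $U_I\subset V_J$ whenever $\emptyset\neq J\subsetneq I$. By the claim there is a homotopy $G^I:S(V_I)\times[0,1]\to S(U_I)$ from the inclusion to a map into a finite subcomplex $D_I$. Define
$$\mu_I=\max\Big\{0,\ \min_{i\in I}\varphi_i-\max_{i\notin I}\varphi_i\Big\},\qquad\lambda_I=\mu_I/\max_J\mu_J,$$
where the maximum over an empty set is $0$. For each $x\in X$ the sets $I$ with $\lambda_I(x)>0$ form a chain, and $\lambda_I(x)=1$ for at least one of them. If $\lambda_I(x)>0$, then $x\in\bigcap_{i\in I}F_i$.

List the sets $I$ as $I_1,\dots,I_N$ in order of nonincreasing cardinality. Let $a_0$ be the map $H_1$ of Proposition \ref{small} for $\delta=\eta$, and define
$$a_l(y)=\begin{cases}G^{I_l}\big(a_{l-1}(y),\lambda_{I_l}(w(y))\big)&\text{if }\lambda_{I_l}(w(y))>0,\\ a_{l-1}(y)&\text{otherwise.}\end{cases}$$
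To see that this makes sense, suppose that $\lambda_{I_l}(w(y))>0$. Then $a_0(y)\in S(V_{I_l})$, and every earlier move of this point took place in some $S(U_I)$ with $I\supsetneq I_l$. Hence $a_{l-1}(y)\in S(V_{I_l})$. Since $S(V_{I_l})$ is closed, the first formula is valid on the closure of the set where it is used. Thus $a_l$ is continuous.

Scaling $\lambda_{I_l}$ gives a homotopy from $a_{l-1}$ to $a_l$. Let $e_t$ be $H_t$ followed by these homotopies. The track of $y$ stays over $U_I$, where $I$ is the smallest member of the chain at $w(y)$. So $e_t$ has size $\leq\epsilon$.

Finally, define compact sets by $C_0=\emptyset$ and
$$C_l=C_{l-1}\cup D_{I_l}\cup G^{I_l}\big((C_{l-1}\cap S(V_{I_l}))\times[0,1]\big).$$
If $\lambda_{I_l}(w(y))=1$, then $a_j(y)\in C_j$ for all $j\geq l$. Therefore $e_1(S)\subset C_N$, and $C_N$ lies in a finite subcomplex.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{unique}}

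We prove both versions of Theorem \ref{main} together. Clearly (ii) implies (i). Step (1) derives (iii) from (i). Steps (2)--(5) produce arbitrarily fine models of $S$, and steps (6) and (7) turn them into a resolution.

\step1 Let $g:M\to X$ be a map of a compact ANR onto $X$ which is $UV^n$ for all $n$. Then $X$ is $LC^\infty$, and a map from a CW-complex to an open set $V$ lifts up to homotopy to $g^{-1}(V)$. If $F\subset V\subset\overline V\subset U$, then $g^{-1}(V)$ is relatively compact in the ANR $g^{-1}(U)$. So the inclusion $g^{-1}(V)\to g^{-1}(U)$ factors up to homotopy through a finite complex, which proves (B). If $g$ is cell-like and $V$ is a sufficiently small neighbourhood of a point of $U$, this inclusion is null-homotopic, which proves (A).

\step2 From now until the end of (7), let $X$ be $LC^\infty$ and satisfy (B) for small sets. A sphere in $S$ with small image in $X$ deforms, by Proposition \ref{small}, into $S(V)$ for a small open set $V$. Since $X$ is $LC^1$, it follows that $S$ is admissible. Hence $S\times\s^1$ is admissible over $X\times\s^1$, where $\s^1=\R/\z$.

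Fix $\epsilon>0$ and let $0<\delta<\epsilon$; we specify $\delta$ in (5). Proposition \ref{compress} gives a homotopy $e_t$ of size $\leq\delta$ from the identity to a map $e$ of $S$ into a finite subcomplex $D$. Let $T(S)$ be the doubly infinite mapping telescope of $e$. We write its points as $[y,j+t]$ with $j\in\z$ and $0\leq t<1$, so that $[y,j+t]$ tends to $[e(y),j+1]$ as $t\to1$. Let $T(D)\subset T(S)$ be the telescope of $e|D$. Define
$$\theta:T(S)\to S\times\R,\qquad\theta[y,j+t]=(e_t(y),j+t),$$
and write $(w\times\id)\theta=(f,\tau):T(S)\to X\times\R$.

\step3 Define $\theta':S\times\R\to T(S)$ by
$$\theta'(y,j+t)=\begin{cases}[y,j+2t],&0\leq t<1/2,\\ [e_{2-2t}(y),j+1],&1/2\leq t\leq1.\end{cases}$$
The map $\theta\theta'$ is homotopic to the identity by cancelling the track of $y$ against its reverse. For $\theta'\theta$, first move the diagonal of the square $(s,t)\mapsto\theta'(e_s(y),j+t)$ to the sides $s=0$ and $t=1$, and then cancel in the same way. Both homotopies have size $O(\delta)$. They are fixed on the integer levels and preserve the part lying over each $[j,j+1]$.

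Sliding along the lines of the telescope for time $1$ deforms $T(S)$ into $T(D)$ and keeps $T(D)$ in itself. This deformation also has size $O(\delta)$.

Thus $T(D)$ is $O(\delta)$-equivalent over $X$ to $S\times\R$, and hence to $S$. The maps and homotopies relating $T(D)$ to $S\times\R$ commute with integer translations and change the real coordinate by $O(1)$. Consequently the compact ANR $T_m=T(D)/m\z$ with the map $(f,\tau/m)$ is an $O(\delta+1/m)$-model of $S\times\s^1$. Reflecting the circle, we see that $T_m$ with the map $(f,-\tau/m)$ is another such model.

\step4 Let $L=T(D)\cap\{\tau\leq0\}$ and $D_0=T(D)\cap\{\tau=0\}$. We claim that $L$ has a strong deformation retraction onto $D_0$ of size $O(\delta)$. Sliding alone does not give this, since it iterates $e$ arbitrarily often.

Let $L'=D_0\cup\{\tau<0\}\subset T(S)$. By (3), the set $\{\tau\leq-1\}$ is equivalent to $S\times(-\infty,-1]$ relative to the level $-1$. So it deforms onto that level with size $O(\delta)$. Collapsing the remaining cylinder, we get a strong deformation retraction of $L'$ onto $D_0$ of size $O(\delta)$.

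Now slide for time $1$, stopping at level $0$. This gives a map $\sigma:L'\to L$ which changes $f$ by $O(\delta)$, and $\sigma|L\simeq_{O(\delta)}\id$ in $L$ relative to $D_0$. This homotopy, followed by the image under $\sigma$ of the deformation of $L'$, proves the claim.

\step5 Apply Proposition \ref{models} to $S\times\s^1$. If $\delta$ and $1/m$ are small enough, the two models in (3) are stably $\epsilon$-homeomorphic. The resulting homeomorphism of $T_m\times Q$ lifts to a homeomorphism $\phi$ of $\widetilde M=T(D)\times Q$ such that $f\phi$ is $\epsilon$-close to $f$ and $\tau\phi+\tau$ is bounded. Composing with a covering translation, we may assume that $1\leq\tau\phi+\tau\leq c$ for some $c$.

The closed sets $L\times Q$ and $\phi(L\times Q)$ are then disjoint. Put $\Omega=(L\setminus D_0)\times Q$ and
$$N=\widetilde M\setminus(\Omega\cup\phi(\Omega)).$$
The set $N$ is closed and lies in $\tau^{-1}[0,c]$, so it is compact. Apply the deformation of (4) to $L\times Q$, and its conjugate by $\phi$ to $\phi(L\times Q)$. Together they give a strong deformation retraction of $\widetilde M$ onto $N$ of size $O(\epsilon)$. Hence $N$ is an ANR, and by (3) it is an $O(\epsilon)$-model of $S$. Since $\epsilon$ was arbitrary, $S$ has $\delta$-models for every $\delta>0$.

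\step6 Choose numbers $\delta_i$ decreasing to $0$ such that $\delta_i$ satisfies Proposition \ref{models} for $S$ and $2^{-i}$. Let $N_i$ be a $\delta_i$-model of $S$. Then $N_i$ and $N_{i+1}$ are stably $2^{-i}$-homeomorphic. Use these homeomorphisms to identify all the spaces $N_i\times Q$ with one compact $Q$-manifold $M$. We obtain maps $g_i:M\to X$ such that $(M,g_i)$ is a $\delta_i$-model and $g_i\simeq_{2^{-i}}g_{i+1}$.

Since $X$ is complete, the maps $g_i$ converge uniformly to a map $g$. The infinite concatenation of the homotopies converges as well, so $g_i\simeq_{2^{1-i}}g$. Therefore $(M,g)$ is a $\delta$-model of $S$ for every $\delta>0$. In particular $g(M)$ is dense, and so $g$ is onto.

\step7 Assume (A). Let $x\in X$, write $B_r$ for the open $r$-ball about $x$, and let $U$ be a neighbourhood of $g^{-1}(x)$. Choose $r$ with $g^{-1}(B_{2r})\subset U$. By (A) there is an $s<r/3$ such that $S(B_{3s})\to S(B_r)$ is null-homotopic. Let $h:M\to S$ and $k:S\to M$ form an $s$-equivalence, and put $V=g^{-1}(B_s)$.

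The inclusion of $V$ is homotopic in $U$ to $kh|V$. By Proposition \ref{small}, $h|V$ is homotopic over $B_{2s}$ to a map into $S(B_{3s})$, and so it is null-homotopic over $B_r$. Composing with $k$, we find that $V$ contracts in $U$. Hence $g^{-1}(x)$ is cell-like.

If $X$ is only $LC^\infty$, fix $n$ and choose $s$ so that spheres of dimension $\leq n$ in $B_{3s}$ contract in $B_r$. The same argument shows that such spheres in $V$ contract in $U$. Thus $g$ is $UV^n$ for all $n$. Theorem \ref{main} is proved. \qed

\step8 Let $g$ and $g'$ be as in Theorem \ref{unique}. Since $g'$ is cell-like and $X$ is compact, $(M',g')$ is admissible. For $\delta>0$ choose polyhedra $(P,f)$ and $(P',f')$ which are stably $\delta$-homeomorphic to $M$ and $M'$ respectively. They inherit the lifting property recalled in Section 2, with errors $O(\delta)$.

Lift $f$ to $h:P\to P'$ and $f'$ to $k:P'\to P$. Then lift the resulting homotopies $fkh\simeq f$ and $f'hk\simeq f'$ relative to their ends. This shows that $P$ and $P'$ are $O(\delta)$-equivalent. Hence $M$ and $M'$ are $\delta$-models of $M'$ for every $\delta$. By Proposition \ref{models} they are stably $\epsilon$-homeomorphic for every $\epsilon$. Approximating the projections $M\times Q\to M$ and $M'\times Q\to M'$ by homeomorphisms completes the proof of Theorem \ref{unique}. \qed

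\section{Proof of Theorem \ref{example}}

We combine Borsuk's construction of a locally contractible compactum which is not an ANR \cite{borsuk} with the Adams maps used by Kahn \cite{kahn}.

\step1 For large $d$ there is a map $\s^{d+3}\cup_3e^{d+4}\to\s^{d-1}\cup_3e^d$ which induces an isomorphism of the nonzero reduced $K$-theories \cite{adams}. So all composites of its suspensions are essential, and they remain so after suspension. For each $k\geq1$ choose a sequence of such composites
$$L_0\to L_1\to\dots\to L_k$$
between $k$-connected pointed Moore spaces whose dimensions $d_m$ satisfy $d_m-d_{m+1}>k+3$. Append the map of $L_k$ to a point, and let $\Theta_k$ be the union of the $k+1$ unreduced mapping cylinders.

There is a map $s:\Theta_k\to[0,1]$ for which the preimage of
$$J_m=[m/(k+1),(m+1)/(k+1))$$
is $L_m\times J_m$ and the preimage of $1$ is a point. The base points form a copy of $[0,1]$ in $\Theta_k$.

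Let $C=[0,1]\times Q$, with coordinates $s,x_1,x_2,\dots$, and let $I^k\subset Q$ be given by $x_i=0$ for $i>k$. Form $Y_k$ from $\Theta_k\times I^k$ by collapsing $\Theta_k\times\partial I^k$ onto $[0,1]\times\partial I^k$. Glue $Y_k$ to $C$ along $[0,1]\times I^k$. The spaces $X_n=C\cup Y_1\cup\dots\cup Y_n$ are compact ANRs, and projecting $Y_{n+1}$ to $C$ retracts $X_{n+1}$ onto $X_n$. Let $X=\varprojlim X_n$, with projections $r_n:X\to X_n$. As a set, $X=\bigcup X_n$.

\step2 Sliding along the telescopes deforms $X$ onto $\{1\}\times Q$, so $X$ is contractible. Points outside $C$ have ANR neighbourhoods.

Let $z\in C$. It has arbitrarily small neighbourhoods $U=r_n^{-1}(U_n)$ such that $U_n$ contains the whole segment $\Lambda\subset C$ through $z$ in the direction $x_{n+1}$. Since $X_n$ is an ANR, some neighbourhood $V_n$ of $\Lambda$ contracts in $U_n$.

Suppose that $x_{n+1}(z)<1$. On the open set $\{x_{n+1}<1\}\subset X$ multiply $x_{n+1}$ by $1-t$. This respects the identifications in every $Y_k$ and commutes with the projections, so it is a homotopy. It ends in $X_n$, because for $k>n$ the face $x_{n+1}=0$ lies in $\partial I^k$. A sufficiently small neighbourhood of $z$ is thereby deformed in $U$ into $V_n$, and hence contracts in $U$. If $x_{n+1}(z)=1$, use instead the set $\{x_{n+1}>0\}$ and push $x_{n+1}$ to $1$. Thus $X$ is locally contractible.

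\step3 We show that (B) fails for $F=\{s=0\}$ and $U=\{s<1\}$. The finite complex $F\cap Y_k$ is homotopy equivalent to $\Sigma^kL_0$. Collapse $C$ and all $Y_j$ with $j\neq k$, and push the telescope forward to $L_k$. This defines a map $U\to\Sigma^kL_k$. Its restriction to $F\cap Y_k$ is the $k$-fold suspension of $L_0\to L_k$, so it is essential.

Since $\Sigma^kL_k$ is $k$-connected, the inclusion $F\cap Y_k\to U$ does not factor up to homotopy through a complex of dimension $\leq k$. As $k$ is arbitrary, (B) fails. By Theorem \ref{main}, $X$ is not a cell-like image of a compact ANR.

\step4 Let $F\subset\operatorname{Int}F'$ be closed in $X$. For large $n$ there are closed sets $G\subset\operatorname{Int}G'$ in $X_n$ with $F\subset r_n^{-1}(G)$ and $r_n^{-1}(G')\subset F'$. Increase $n$ and replace $G$ and $G'$ by their preimages. We may then assume that changing $s$ by at most $1/n$ takes $G\cap C$ into $G'$.

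Let $G_k$ be the part of $Y_k\setminus C$ lying over $G$. The retractions and the continuity of \v Cech cohomology give a natural splitting
$$\check H^j(r_n^{-1}(G))=\check H^j(G)\oplus\bigoplus_{k>n}H^j_c(G_k),$$
and similarly for $G'$. Since $X_n$ is an ANR, the inclusion $G\to G'$ factors up to homotopy through a finite complex. Hence $\check H^j(G')\to\check H^j(G)$ is zero for large $j$. It remains to show that $H^j_c(G'_k)\to H^j_c(G_k)$ is zero for all $j$ and all $k>n$.

Put $O=I^k\setminus\partial I^k$. The closed sets $\{s\geq m/(k+1)\}$ filter $G_k$, with strata
$$(L_m\setminus\{*\})\times\big(G\cap(J_m\times O)\big).$$
By the K\"unneth formula, the compactly supported cohomology of the $m$-th stratum lies in degrees from $d_m-1$ to $d_m+k+1$. These ranges are neither overlapping nor adjacent. So each $H^j_c(G_k)$ is naturally the cohomology of a single stratum, and the same holds for $G'_k$.

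Let $N$ be the intersection of $O$ with the projection to $Q$ of $G\cap(\overline{J_m}\times Q)$. We have closed inclusions
$$G\cap(J_m\times O)\ \subset\ J_m\times N\ \subset\ G'\cap(J_m\times O).$$
The restriction map of the $m$-th strata therefore factors through
$$H^j_c\big((L_m\setminus\{*\})\times J_m\times N\big).$$
This group vanishes because $J_m$ is a half-open interval. The theorem is proved. \qed

\end{document}
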